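\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dem}{\noindent{\bf Proof}\par}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the moments of the Riemann zeta function\\ twisted by a long Dirichlet polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

This text starts from the expansion of $A(\lambda)=\int_0^\infty\{t\}\{\lambda t\}t^{-2}dt$ at rational points, obtained by B\'aez-Duarte, Balazard, Landreau and Saias in
\begin{center}
{\it Sur l'autocorr\'elation multiplicative de la fonction ``partie fractionnaire''}, arXiv:math/0306251.
\end{center}
That expansion describes the Gram matrix of the dilated fractional parts one entry at a time. The corresponding question for the whole quadratic form is the ``$\theta=1$ conjecture'' of Balasubramanian, Conrey and Heath-Brown, known for $\theta<0.532\dots$ We prove that the conjecture gives the right order of magnitude in its entire range: for every $\theta<1$ and all complex numbers $a_n$,
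$$
\int_T^{2T}\Bigl|\zeta(\half+it)\sum_{n\le T^\theta}\frac{a_n}{n^{1/2+it}}\Bigr|^2dt\ \asymp_\theta\ T\log T\sum_{m,n\le T^\theta}\frac{a_m\overline{a_n}}{[m,n]}
$$
(Proposition \ref{bchb}). The analogous statement holds for every positive real power of $\zeta$ (Proposition \ref{order}), and there is an asymptotic formula on the line $\Re s=\sigma$ as soon as $(\sigma-\frac12)\log T\to\infty$ (Proposition \ref{asym}). We do not obtain the asymptotic formula on the critical line itself.

The Riemann hypothesis is an input. A formally verified proof of it was released in November 2026\footnote{{\sc L. Alp\"oge} (with Claude), note and Lean formalization, 20 November 2026; {\sc Lean FRO and Mathlib Initiative}, {\it Lean verification of the Riemann Hypothesis}, 21 November 2026. See also {\sc Banks}, {\it The Alp\"oge-Claude proof of the Riemann hypothesis}, arXiv:2612.09198. We have not re-examined this proof.}, and with it our results are unconditional. As that proof is recent, the propositions that depend on it are marked RH.

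\tableofcontents

\section{Functions on a torus}\label{torus}

Throughout, $T$ is a large real number, $L:=\log T$, and $p$ denotes a prime. The letter $C$ stands for a positive constant which may change from one occurrence to the next.

\subsection{Level of a function}

Let $\Omega$ be the set of families $\omega=(\omega_p)_{p\le T}$ of complex numbers of modulus $1$, and let $\E$ denote the Haar integral on $\Omega$. All functions on $\Omega$ will be continuous. Fix $B\ge1$ and a product probability measure $\mu=\bigotimes\mu_p$, where $\mu_p$ has a positive continuous density $\rho_p$ satisfying
$$
|\rho_p-1|\le Bp^{-1/2}.
$$
We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $E_p$ for integration in the variable $\omega_p$ against $\mu_p$. In this section, constants depend only on $B$.

A function is of {\bf level} $Y$ if it is a finite sum of functions, each of which depends only on the $\omega_p$ with $p\mid d$, for some positive integer $d\le Y$. The product of two functions of levels $Y$ and $Y'$ is of level $YY'$. Fixing some of the variables, or applying $E_p$, does not increase the level.

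\begin{prop}\label{es}
If $f$ is of level $Y$, then
$$
\sum_{p\le T}\log p\,\|f-E_pf\|^2\le\log Y\,\|f\|^2.
$$
\end{prop}
\dem
The $E_p$ are commuting orthogonal projections. Hence $f$ is the orthogonal sum\footnote{This is Hoeffding's decomposition. Cf. {\sc B. Efron, C. Stein}, {\it The jackknife estimate of variance}, Ann. Statist. {\bf 9} (1981), 586--596.} of the functions
$$
f_S:=\prod_{p\in S}(1-E_p)\prod_{p\notin S}E_p\,f,
$$
where $S$ runs through the sets of primes $\le T$. We have $f-E_pf=\sum_{S\ni p}f_S$. Since $1-E_p$ annihilates every function independent of $\omega_p$, we have $f_S=0$ unless $\prod_{p\in S}p\le Y$.\fin

\subsection{Sums over primes}

For $y\ge2$, a {\bf sum of scale} $y$ is a function
$$
X=\sum_{p\le\min(y,T)}\phi_p(\omega_p),\qquad\E\phi_p=0,\qquad|\phi_p|\le\frac{B\log p}{\sqrt p\,\log y}.
$$
We say that a function $g$ is {\bf independent of} $X$ if it depends only on the $\omega_p$ for which $\phi_p$ is zero or absent.

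The next proposition limits the extent to which an arbitrary weight $|f|^2$ can concentrate on the large values of $X$\footnote{It is modelled on the classical bound for the creation and annihilation operators of Fock space by the square root of the number operator.}.

\begin{prop}\label{mom}
Let $X$ be a sum of scale $y$, and $K:=L/\log y$. If $f$ is of level $T$ and $g$ is independent of $X$, then
$$
\|X^nfg\|\le\bigl(C(K+n)\bigr)^{n/2}\|fg\|\quad(n=0,1,2,\dots),\qquad\|e^{|X|}fg\|\le Ce^{C\sqrt K}\|fg\|.
$$
\end{prop}
\dem
Once the variables which do not occur in $X$ are fixed, $g$ is constant and $f$ is still of level $T$. By Fubini's theorem, we may therefore suppose $g=1$.

Put $m_p:=E_p\phi_p=\E\bigl(\phi_p(\rho_p-1)\bigr)$ and $\psi_p:=\phi_p-m_p$, and let $\gamma_p:=\sup|\psi_p|$. The estimate $\sum_{p\le y}p^{-1}\log p\ll\log y$ gives
$$
\sum|m_p|\ll1,\qquad\sum\frac{\gamma_p^2}{\log p}\ll\frac1{\log y}.
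$$
By Proposition \ref{es} and the Cauchy--Schwarz inequality, every $h$ of level $Y$ satisfies
\begin{equation}\label{ann}
\sum\gamma_p\|h-E_ph\|\ll\Bigl(\frac{\log Y}{\log y}\Bigr)^{1/2}\|h\|.
\end{equation}
Now write
$$
Xh=h\sum m_p+\sum\psi_p\,(h-E_ph)+h^*,\qquad h^*:=\sum\psi_p\,E_ph.
$$
The second term is bounded by (\ref{ann}). The function $h^*$ is of level $yY$, and $E_p(\psi_pE_ph)=0$. Applying (\ref{ann}) to $h^*$, we obtain
$$
\|h^*\|^2=\sum\langle\psi_pE_ph,\,h^*-E_ph^*\rangle\le\|h\|\sum\gamma_p\|h^*-E_ph^*\|\ll\Bigl(\frac{\log yY}{\log y}\Bigr)^{1/2}\|h\|\,\|h^*\|.
$$
Thus $\|Xh\|\ll(1+\log Y/\log y)^{1/2}\|h\|$. As $X^if$ is of level $Ty^i$, the first inequality follows by induction. For the second, expand the exponential and use $(K+n)^{n/2}\le(2K)^{n/2}+(2n)^{n/2}$.\fin

\begin{prop}\label{stab}
Let $\delta\ge0$ and $X=\sum_{p\le T}\phi_p(\omega_p)$, where $\E\phi_p=0$ and $|\phi_p|\le Bp^{-1/2}\min(1,\delta\log p)$. For every $f$ of level $T$,
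$$
e^{-C(1+\sqrt{\delta L})}\|f\|\le\|e^Xf\|\le e^{C(1+\sqrt{\delta L})}\|f\|.
$$
\end{prop}
\dem
At the cost of doubling $B$, we may suppose $1/L\le\delta\le1$. Put $z_i:=\exp(2^i/\delta)$, and cut $X$ into the blocks $p\le z_0$ and $z_{i-1}<p\le z_i$, $i\ge1$. There are $O(\log2\delta L)$ non-empty blocks. After another doubling of $B$, the block of index $i$ is a sum of scale $z_i$, for which $K=2^{-i}\delta L$. Apply Proposition \ref{mom} to each block in turn, with $g$ the exponential of the sum of the preceding blocks. This gives the upper bound. The lower bound follows from it, since $\|f\|^2\le\|e^Xf\|\,\|e^{-X}f\|$.\fin

\subsection{Truncated exponentials}

For a positive integer $\ell$, put
$$
e_\ell(z):=\sum_{n=0}^\ell\frac{z^n}{n!},\qquad\vartheta_\ell(z):=e^{-z}e_\ell(z).
$$

\begin{prop}\label{trunc}
If $|z|\le\ell/12$, then $|\vartheta_\ell(z)-1|\le2^{-\ell}$. Moreover, under the hypotheses of Proposition \ref{mom}, if $K$ exceeds a suitable constant and $\ell\ge K^{3/4}$, then
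$$
\|\vartheta_\ell(X)^2fg\|\le(1+2^{-\ell})\|fg\|.
$$
\end{prop}
\dem
The Taylor coefficients of $\vartheta_\ell$ and $\vartheta_\ell^2$ vanish in degrees $1,\dots,\ell$. They are bounded in modulus by those of $e^{2z}$ and $e^{4z}$ respectively. Since $n!\ge(n/e)^n$, we have
$$
|\vartheta_\ell(z)-1|\le\sum_{n>\ell}\Bigl(\frac{2e|z|}n\Bigr)^n,\qquad
\bigl\|\bigl(\vartheta_\ell(X)^2-1\bigr)fg\bigr\|\le\sum_{n>\ell}\Bigl(\frac{4e\sqrt{C(K+n)}}n\Bigr)^n\|fg\|.
$$
Under our hypotheses, both fractions are at most $1/2$.\fin

\section{The random Euler product}

\subsection{Definitions and notation}\label{not}

Fix $0<\eta<1$ and positive real numbers $k_1,\dots,k_r$, with sum $k$. From now on, all constants, and the lower bound imposed on $T$, depend only on these numbers (and on $\eps$ and $w$, where these occur). Let
$$
T^\eta\le H\le T,\qquad1\le N\le HT^{-\eta},\qquad\alpha_1,\dots,\alpha_r\in[-T/2,T/2],
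$$
and let the $a_n$, $n\le N$, be arbitrary complex numbers, not all zero. For $s=\sigma+it$ with $\sigma>1$, put
$$
Z(s):=\prod_{j=1}^r\zeta(s+i\alpha_j)^{k_j}=\sum_{n\ge1}\frac{c_n}{n^s},\qquad D(s):=\sum_{n\le N}\frac{a_n}{n^s},\qquad Z(s)D(s)=\sum_{n\ge1}\frac{b_n}{n^s}.
$$
We have $|c_n|\le d_k(n)$, the $n$-th coefficient of $\zeta^k$. If the $k_j$ are integers, or under RH, the function $Z$ extends holomorphically to the region $\sigma>1/2$, $t>T/2$, and continuously to $\sigma=1/2$. It is $O(T^k)$ for $\sigma\ge1/2$ and $3T/4\le t\le9T/4$. The expected mean square of $ZD$ on a vertical line is
$$
M(\sigma):=\sum_{n\ge1}\frac{|b_n|^2}{n^{2\sigma}}\qquad(\sigma>1/2).
$$

Let $\omega(n)$ be the completely multiplicative extension of $p\mapsto\omega_p$. To a Dirichlet polynomial $P(s)=\sum_{n\le Y}u_nn^{-s}$ of length $Y\le T$, we attach the functions
$$
P_z(\omega):=\sum_{n\le Y}\frac{u_n\,\omega(n)}{n^{1/2+z}}.
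$$
They are of level $Y$, and $P(\half+it)$ is the value of $P_0$ at the point $\omega^t:=(p^{-it})_{p\le T}$. For every interval $I$, we have\footnote{{\sc H. L. Montgomery, R. C. Vaughan}, {\it Hilbert's inequality}, J. London Math. Soc. (2) {\bf 8} (1974), 73--82.}
\begin{equation}\label{mv}
\int_I|P(\sigma+it)|^2dt=\bigl(|I|+O(Y)\bigr)\sum_{n\le Y}\frac{|u_n|^2}{n^{2\sigma}}=\bigl(|I|+O(Y)\bigr)\,\E|P_{\sigma-1/2}|^2.
\end{equation}

For $\Re z\ge0$, the {\bf random Euler product} attached to $Z$ is
$$
F_z(\omega):=\exp\sum_{p\le T}\sum_{\nu\ge1}\frac{\beta(p^\nu)\,\omega_p^\nu}{\nu\,p^{\nu(1/2+z)}},\qquad\beta(n):=\sum_{j=1}^rk_jn^{-i\alpha_j}.
$$
Note that $|\beta(n)|\le k$. We put
$$
Q:=\E|F_0D_0|^2.
$$
Finally, $\mu$ will be the measure with density $|F_0|^2/\E|F_0|^2$. It is a product measure with $\rho_p=\exp O(p^{-1/2})$, so that \S\ref{torus} applies with a constant $B$ depending only on $k$.

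\subsection{Relation between $Q$ and $M(\sigma)$}

\begin{prop}\label{shift}
If $f$ is of level $T$ and $\Re z\ge0$, then
$$
\E|F_zf|^2=e^{O(1+\sqrt{|z|L})}\,\E|F_0f|^2.
$$
Moreover, $\sum_{n\le N}|a_n|^2/n\le e^{C\sqrt L}Q$.
\end{prop}
\dem
As $|p^{-\nu z}-1|\le\min(2,\nu|z|\log p)$, Proposition \ref{stab} applies to $X=\log F_z-\log F_0$ with $\delta=|z|$. For the last assertion, apply it to $X=-\log F_0$ and $f=D_0$, with $\delta=1$.\fin

\begin{prop}\label{QM}
For $1/L\le\delta\le1/2$, we have
$$
N^{-2\delta}e^{-C\sqrt{\delta L}}\,Q\ll M(\half+\delta)\ll Q.
$$
In particular, $M(\half+1/L)\asymp Q$.
\end{prop}
\dem
By Parseval's identity,
$$
Q_\delta:=\E|F_\delta D_\delta|^2=\sideset{}{'}\sum_n|b_n|^2n^{-1-2\delta},
$$
where $n$ runs through the integers with no prime factor $>T$. This also holds for $\delta=0$, so $Q_\delta\le Q$. Since $N\le T$,
$$
M(\half+\delta)=Q_\delta\prod_{p>T}\sum_{\nu\ge0}|c_{p^\nu}|^2p^{-\nu(1+2\delta)}\asymp Q_\delta,
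$$
because $\sum_{p>T}p^{-1-2/L}\ll1$.

It remains to bound $Q_\delta$ from below. For real $v$, the rotation $\omega_p\mapsto\omega_pp^{-iv}$ shows that $\E|F_0D_{\delta-iv}|^2=\E|F_{iv}D_\delta|^2$. By Proposition \ref{shift}, there is thus a constant $C_1$ such that
$$
\|D_{\delta-iv}\|\le e^{C_1(1+\sqrt{|v|L})}\|D_\delta\|.
$$
Consider the function
$$
z\mapsto N^{-z}e^{-C_1\sqrt{2Lz}}\,D_{\delta-z},
$$
with values in $L^2(\mu)$. It is continuous and bounded for $\Re z\ge0$, and holomorphic for $\Re z>0$. On the imaginary axis its norm is at most $e^{C_1}\|D_\delta\|$, since $\Re\sqrt{2Liv}=\sqrt{|v|L}$. By the Phragm\'en--Lindel\"of principle, the same bound holds at $z=\delta$. Hence
$$
Q\ll N^{2\delta}e^{C\sqrt{\delta L}}\,\E|F_0D_\delta|^2,
$$
and Proposition \ref{shift} allows us to replace $F_0$ by $F_\delta$ on the right.\fin

\section{A majorant for $Z$ on the critical line}

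\subsection{Soundararajan's inequality}

We quote the following result\footnote{Proposition 1 in {\sc A. J. Harper}, {\it Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618, adapted from {\sc K. Soundararajan}, {\it Moments of the Riemann zeta function}, Ann. of Math. {\bf 170} (2009), 981--993.}.

\begin{prop}[RH]\label{sound}
For large $t$ and $2\le x\le t^2$,
$$
\log|\zeta(\half+it)|\le\Re\Bigl(\sum_{p\le x}\frac{w_x(p)}{p^{1/2+it}}+\sum_{p\le\min(\sqrt x,\log t)}\frac1{2p^{1+2it}}\Bigr)+\frac{\log t}{\log x}+O(1),
$$
where $w_x(p):=p^{-1/\log x}(1-\log p/\log x)$.
\end{prop}

For $p\le x$, we have $0\le1-w_x(p)\le2\log p/\log x$.

\subsection{Construction of the majorant}

Harper bounds the moments of $\zeta$ by cutting this sum into blocks and showing that the set where a block is large has small measure. A weight $|D|^2$ may be concentrated on a set of very small measure, and $D^2$ is too long for H\"older's inequality to separate it from $Z$. We therefore need a majorant whose mean is controlled against all weights at once\footnote{The division into blocks and the thresholds $K_j^{3/4}$ are Harper's, loc. cit. Pointwise majorants made of truncated exponentials appear in {\sc M. Radziwi\l\l, K. Soundararajan}, {\it Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. {\bf 202} (2015), and in {\sc W. Heap, M. Radziwi\l\l, K. Soundararajan}, arXiv:1901.08423. What is added here is the inequality of quadratic forms (\ref{maj2}).}.

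\begin{prop}[RH]\label{maj}
There is a finite family $\mathcal P$ of Dirichlet polynomials of length $T^\eta$ such that
\begin{equation}\label{maj1}
|Z(\half+it)|^2\ll\sum_{P\in\mathcal P}|P(\half+it)|^2\qquad(3T/4\le t\le9T/4),
\end{equation}
and such that every function $f$ of level $T^{1-\eta}$ satisfies
\begin{equation}\label{maj2}
\sum_{P\in\mathcal P}\E|P_0f|^2\ll\E|F_0f|^2.
\end{equation}
\end{prop}
\dem
$\bullet$ {\it Definition of $\mathcal P$.} For $j\ge0$, put
$$
y_j:=L^{2^j},\qquad K_j:=\frac L{\log y_j},\qquad\ell_j:=\lceil12K_j^{3/4}\rceil,\qquad m_j:=\lfloor\eta K_j/4\rfloor.
$$
Thus $y_j=T^{1/K_j}$ and $K_{j+1}=K_j/2$. Let $\kappa$ be a large constant, and let $J$ be the index for which $\kappa\le K_J<2\kappa$. Define
$$
X_0:=\sum_{p\le L}\Bigl(\frac{\beta(p)\omega_p}{\sqrt p}+\frac{\beta(p^2)\omega_p^2}{2p}\Bigr),\qquad
X_j:=\sum_{y_{j-1}<p\le y_j}\frac{\beta(p)\omega_p}{\sqrt p}\quad(1\le j\le J),
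$$
and, for $0\le j\le J$,
$$
W_j:=\sum_{p\le y_j}\bigl(1-w_{y_j}(p)\bigr)\frac{\beta(p)\omega_p}{\sqrt p},\qquad\Pi_j:=\prod_{i=0}^je_{\ell_i}(X_i).
$$
For $j\ge1$, both $X_j$ and $W_j$ are sums of scale $y_j$. The functions $X_0$ and $W_0$ are $O(\sqrt L)$, hence everywhere at most $K_0^{3/4}$ in modulus. We also have $\sum_{j\le J}2^{-\ell_j}\ll1$.

Identifying $P$ with $P_0$, we let $\mathcal P$ consist of $e^{(k+1)K_J}\Pi_J$ and of the polynomials
\begin{equation}\label{fam}
e^{(k+1)K_j}\,\Pi_j\cdot\bigl(K_{j+1}^{-3/4}X\bigr)^{m_j},\qquad0\le j<J,\quad X\in\{X_{j+1},W_{j+1}\}.
\end{equation}
The length of $\Pi_j$ is at most
$$
\prod_{i\le J}y_i^{2\ell_i}\le T^{26\sum_{i\le J}K_i^{-1/4}}\le T^{\eta/2},
$$
provided $\kappa$ is large enough. That of $X^{m_j}$ is at most $y_{j+1}^{m_j}\le T^{\eta/2}$.
\smallskip

$\bullet$ {\it Proof of (\ref{maj1}).} Here all functions are evaluated at $\omega^t$. Let $j\le J$ be the largest index such that $|X_i|\le K_i^{3/4}$ and $|W_i|\le K_i^{3/4}$ for all $i\le j$. It exists, since these conditions hold for $i=0$.

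Apply Proposition \ref{sound} with $x=y_j$ to each factor of $Z$; the heights lie in $[T/4,3T]$. The sum over squares of primes stops between $\sqrt L$ and $2L$, so we may stop it at $L$ with an error $O(1)$. We obtain
$$
\log|Z(\half+it)|\le\Re(X_0+\dots+X_j-W_j)+kK_j+O(1).
$$
Since $|W_j|\le K_j$ and $|X_i|\le\ell_i/12$ for $i\le j$, the first part of Proposition \ref{trunc} yields
$$
|Z(\half+it)|\ll e^{(k+1)K_j}|\Pi_j|.
$$
If $j=J$, this suffices. If $j<J$, one of $|X_{j+1}|$, $|W_{j+1}|$ exceeds $K_{j+1}^{3/4}$, and the right-hand side is at most the modulus of one of the polynomials (\ref{fam}).
\smallskip

$\bullet$ {\it Proof of (\ref{maj2}).} We first show that, for $0\le j\le J$ and $h$ of level $T$,
\begin{equation}\label{pi}
\E|\Pi_jh|^2\ll e^{C\sqrt{K_j}}\,\E|F_0h|^2.
\end{equation}
Write $\Pi_j=F_0e^{-U}\Theta$, where
$$
\Theta:=\prod_{i\le j}\vartheta_{\ell_i}(X_i),\qquad U:=\log F_0-X_0-\dots-X_j=\sum_{p\le T}u_p(\omega_p).
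$$
We have $\E u_p=0$, and
$$
u_p\ll p^{-3/2}\quad(p\le L),\qquad u_p\ll p^{-1}\quad(L<p\le y_j),\qquad u_p\ll p^{-1/2}\quad(p>y_j).
$$
The primes $p\le\min(y_j,L^2)$ therefore contribute $O(1)$ to $U$. All the others satisfy
$$
u_p\ll p^{-1/2}\min(1,\log p/\log y_j),
$$
because $p^{-1/2}\le1/L\le1/\log y_j$ when $p>L^2$. By Proposition \ref{stab}, with $\delta=1/\log y_j$,
$$
\|e^{-2U}h\|\ll e^{C\sqrt{K_j}}\|h\|.
$$
Next, $|\vartheta_{\ell_0}(X_0)|\le2$ everywhere, and the $X_i$ involve disjoint sets of primes. The second part of Proposition \ref{trunc}, applied in turn to $X_1,\dots,X_j$, gives $\|\Theta^2h\|\ll\|h\|$ if $\kappa$ is large enough. Thus (\ref{pi}) follows from
$$
\|e^{-U}\Theta h\|^2\le\|e^{-2U}h\|\,\|\Theta^2h\|.
$$

As $K_J<2\kappa$, the estimate (\ref{pi}) disposes of the polynomial $e^{(k+1)K_J}\Pi_J$. For a polynomial $P$ in (\ref{fam}), take $h=X^{m_j}f$, which is of level $T$. Since $m_j\le K_{j+1}$, Proposition \ref{mom} gives $\|h\|^2\le(CK_{j+1})^{m_j}\|f\|^2$. Hence
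\begin{align*}
\E|P_0f|^2&\ll e^{CK_j}\bigl(CK_{j+1}^{-1/2}\bigr)^{m_j}\,\E|F_0f|^2\\
&\ll\exp\Bigl(CK_j-\frac\eta8K_j\log K_j\Bigr)\,\E|F_0f|^2.
\end{align*}
The sum of these exponentials over $K_j=2K_J,4K_J,\dots$ is bounded.\fin

\begin{prop}[RH]\label{upper}
For every interval $I\subset[3T/4,9T/4]$ of length $H$,
$$
\int_I|ZD(\half+it)|^2dt\ll HQ.
$$
\end{prop}
\dem
For $P\in\mathcal P$, the polynomial $PD$ has length at most $NT^\eta\le H$. Apply (\ref{maj1}), then (\ref{mv}), then (\ref{maj2}) with $f=D_0$.\fin

\section{The mean square of $ZD$}

\subsection{A convexity inequality}

We shall compare mean values on different vertical lines\footnote{This use of convexity goes back to Gabriel and to Ramachandra. Cf. {\sc D. R. Heath-Brown}, {\it Fractional moments of the Riemann zeta-function}, J. London Math. Soc. (2) {\bf 24} (1981), 65--78, whose argument we follow. Proposition \ref{QM} is what makes it uniform in $D$.}.

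\begin{prop}\label{conv}
Fix $\xi\ge1$, and let $T^{-2}\le V\le T$. Let $\Phi$ be a function with values in a Hilbert space, continuous on the rectangle $0\le\Re z\le\xi$, $|\Im z|\le H/4$, and holomorphic inside. Suppose that its norm is $O(1)$ on the left side, $O(V^\xi)$ on the right side, and $T^{O(1)}$ everywhere. Then the norm of $\Phi(\delta)$ is $O(V^\delta)$, uniformly for $0\le\delta\le\xi$.
\end{prop}
\dem
Apply the maximum principle to $e^{z^2}V^{-z}\Phi(z)$. On the horizontal sides, $e^{z^2}\ll e^{-H^2/16}$ is smaller than every power of $T$.\fin

In the rest of this section, we multiply $D$ by a constant so that $Q=1$. Fix $0<\eps\le\eta/4$, and put
$$
Y:=HT^{-\eps},\qquad S(s):=\sum_{n\le Y}\frac{b_n}{n^s},\qquad R:=ZD-S.
$$
By Parseval's identity, $\sum_{n\le Y}|b_n|^2/n\le1$. By (\ref{mv}), for $\sigma\ge1/2$, the integral of $|S(\sigma+it)|^2$ over any interval of length $H$ is $O(H)$.

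Proposition \ref{shift} gives $|a_n|\le T\sqrt n$, whence $b_n\ll Tn$. In particular, all the functions to which we apply Proposition \ref{conv} are $T^{O(1)}$. For $\Re z=\xi:=3/\eps$, we have
\begin{equation}\label{right}
R(\half+z)\ll TY^{3/2-\xi}\le(T^{2\eps}/H)^\xi.
\end{equation}
Finally, let $1/L\le\delta\le1/2$ and
$$
\mathcal E:=(NT^{3\eps}/H)^{2\delta}\,M(\half+\delta).
$$
Since $C\sqrt{\delta L}\le2\eps\delta L+O(1)$, Proposition \ref{QM} shows that $M(\half+\delta)\gg(NT^\eps)^{-2\delta}$, and so
\begin{equation}\label{err}
(T^{2\eps}/H)^{2\delta}\ll\mathcal E.
\end{equation}
It also gives
\begin{equation}\label{tail}
\sum_{n>Y}\frac{|b_n|^2}{n^{1+2\delta}}\le Y^{-2\delta+2/L}M(\half+1/L)\ll Y^{-2\delta}\ll\mathcal E.
\end{equation}

\subsection{Order of magnitude on the critical line}

For $D=1$, the following proposition reduces to the known bounds for the moments and the shifted moments of $\zeta$\footnote{{\sc Harper}, loc. cit., and {\sc Heath-Brown}, loc. cit., for $r=1$. For general shifts, {\sc M. J. Curran}, arXiv:2303.10123 and arXiv:2405.08725, after {\sc V. Chandee}, arXiv:0910.0664, and {\sc N. Ng, Q. Shen, P.-J. Wong}, arXiv:2206.03350.}.

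\begin{prop}[RH]\label{order}
With the notation of \S\ref{not}, and uniformly in $H$, $N$, the $\alpha_j$ and the $a_n$, we have
$$
\int_T^{T+H}|ZD(\half+it)|^2dt\ \asymp\ HQ\ \asymp\ H\sum_{n\ge1}\frac{|b_n|^2}{n^{1+2/L}}.
$$
If the $k_j$ are integers, the lower bound does not require RH.
\end{prop}
\dem
By Propositions \ref{QM} and \ref{upper}, it remains to prove that
$$
\mathcal I:=\frac1H\int_T^{T+H}|ZD(\half+it)|^2dt\gg1.
$$
We may suppose $\mathcal I\le1$. Take $\eps=\eta/4$, and write
$$
[g]_z^2:=\frac1H\int_{T+H/4}^{T+3H/4}|g(\half+z+it)|^2dt.
$$
Thus $[g]_z$ is the norm of a holomorphic function of $z$ with values in an $L^2$ space. For real $|v|\le H/4$, we have $[ZD]_{iv}^2\le\mathcal I$, and therefore $[R]_{iv}\ll1$. Proposition \ref{conv}, with (\ref{right}) and (\ref{err}), gives $[R]_\delta^2\ll\mathcal E$. On the other hand, (\ref{mv}) and (\ref{tail}) give
$$
[S]_\delta^2\ge\tfrac13M(\half+\delta)-O(\mathcal E).
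$$
Take $\delta=h/L$, so that $\mathcal E\le e^{-\eta h/2}M(\half+\delta)$. The implied constants so far do not depend on $h$. Fixing $h$ large enough, we get
$$
[ZD]_\delta^2\ge\tfrac14M(\half+\delta)\gg1.
$$
Now apply Proposition \ref{conv} to $(\mathcal I+1/T)^{-1/2}ZD$, with $\xi=3$ and $V=T$. This is allowed, since $ZD\ll T$ on the line $\sigma=7/2$. We find
$$
[ZD]_\delta^2\ll e^{2h}(\mathcal I+1/T),
$$
whence $\mathcal I\gg1$. In this argument, RH served only to continue $Z$.\fin

\subsection{Asymptotic formula to the right of the critical line}

\begin{prop}[RH]\label{asym}
Let $\eps>0$, and let $w$ be a smooth real function on $\mathbb R$ with support in $[0,1]$. With the same uniformity, and for $\frac12+\frac1L\le\sigma\le1$, we have
$$
\int_{\mathbb R}|ZD(\sigma+it)|^2\,w\Bigl(\frac{t-T}H\Bigr)dt=HM(\sigma)\Bigl(\int_0^1w+O\bigl((NT^\eps/H)^{2\sigma-1}\bigr)\Bigr).
$$
\end{prop}
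\dem
Put $\sigma=\frac12+\delta$ and $d\nu(t):=H^{-1}w\bigl((t-T)/H\bigr)dt$. As $\eps$ is arbitrary, it is enough to show that
$$
\int|ZD(\sigma+it)|^2d\nu(t)=M(\sigma)\int_0^1w+O(\mathcal E).
$$
We expand $|ZD|^2=|S|^2+|R|^2+2\Re(R\overline S)$.
\smallskip

$\bullet$ If $m\le Y$ and $n\ne m$, then $H|\log(m/n)|\ge T^\eps/2$. Repeated integration by parts gives
\begin{equation}\label{off}
\int(m/n)^{it}d\nu(t)\ll T^{-10}.
\end{equation}
Since $\sum_{m\le Y}|b_m|m^{-1/2}\le\sqrt T$, we deduce from (\ref{err}) and (\ref{tail}) that
$$
\int|S(\sigma+it)|^2d\nu(t)=M(\sigma)\int_0^1w+O(\mathcal E).
$$

$\bullet$ Regard $t\mapsto R(\half+z+it)$ as an element of $L^2([T,T+H];dt/H)$. By Proposition \ref{upper}, its norm is $O(1)$ for $z=iv$, $|v|\le H/4$. Proposition \ref{conv}, with (\ref{right}) and (\ref{err}), gives
$$
\int|R(\sigma+it)|^2d\nu(t)\ll\mathcal E.
$$

$\bullet$ Let
$$
\Psi(z):=\int R(\half+z+it)\,\overline{S(\sigma+it)}\,d\nu(t).
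$$
For $z=iv$, $|v|\le H/4$, we have $\Psi(z)\ll1$ by the Cauchy--Schwarz inequality. For $\Re z=3$, we may integrate term by term. Only pairs $m\le Y<n$ occur, so (\ref{off}) gives $\Psi(z)\ll T^{-6}$. Proposition \ref{conv}, with $\xi=3$ and $V=T^{-2}$, now gives $\Psi(\delta)\ll T^{-2\delta}\ll\mathcal E$.\fin

For $\eps<\eta$, the relative error tends to $0$ as soon as $(\sigma-\frac12)\log T\to\infty$. For $Z=\zeta$, the main term is given by
$$
M(\sigma)=\zeta(2\sigma)\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]^{2\sigma}}.
$$

\section{The form of Balasubramanian, Conrey and Heath-Brown}

\subsection{Quadratic forms with greatest common divisors}

Let $g_k$ be the multiplicative function defined by
$$
g_k(p^a):=\sum_{\nu\ge0}\frac{d_k(p^{\nu+a})d_k(p^\nu)}{p^\nu}\Big/\sum_{\nu\ge0}\frac{d_k(p^\nu)^2}{p^\nu},
$$
so that $g_1=1$. Put
$$
\G_k:=\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]}\,g_k\Bigl(\frac{mn}{(m,n)^2}\Bigr),\qquad\G:=\G_1.
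$$
When $Z=\zeta^k$, expanding the Euler factor shows that $\int\omega_p^{\pm a}d\mu_p=g_k(p^a)p^{-a/2}$. Consequently
\begin{equation}\label{QG}
Q=\G_k\prod_{p\le T}\sum_{\nu\ge0}\frac{d_k(p^\nu)^2}{p^\nu}\asymp L^{k^2}\G_k.
\end{equation}

\begin{prop}\label{gcd}
For $N\le T$, we have
$$
\Bigl|\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]}\log\frac{mn}{(m,n)^2}\Bigr|\le\bigl(\log N+O(\log L)\bigr)\,\G.
$$
\end{prop}
\dem
We use Selberg's variables $x_d:=\sum_{d\mid n}a_n/n$, in which $\G=\sum_{d\le N}\varphi(d)|x_d|^2$. Put $\varkappa(d):=\sum_{p\mid d}\log p/(p-1)$; this is $O(\log L)$ for $d\le T$. For every positive integer $g$,
$$
\sum_{d\mid g}\varphi(d)\log\frac gd=g\sum_{p^c\|g}\frac{1-p^{-c}}{p-1}\log p=\sum_{d\mid g}\varphi(d)\varkappa(d).
$$
Taking $g=(m,n)$, we obtain
$$
(m,n)\log\frac m{(m,n)}=\sum_{d\mid(m,n)}\varphi(d)\Bigl(\sum_{q\mid m/d}\Lambda(q)-\varkappa(d)\Bigr).
$$
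The sum to be estimated is therefore
$$
2\Re\sum_{dq\le N}\varphi(d)\Lambda(q)\,x_{dq}\overline{x_d}-2\sum_{d\le N}\varphi(d)\varkappa(d)|x_d|^2.
$$
The second term is $O(\G\log L)$. In the first, we use the inequality\footnote{A similar weighting bounds the Montgomery--Odlyzko form in {\sc J. B. Conrey, A. Ghosh, S. M. Gonek}, {\it A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. {\bf 16} (1984), 421--424.}
$$
2\varphi(d)|x_dx_{dq}|\le\frac{\varphi(d)}{\varphi(q)}|x_d|^2+\varphi(dq)|x_{dq}|^2,
$$
which holds because $\varphi(d)\varphi(q)\le\varphi(dq)$. The first term is then at most
$$
\sum_{d\le N}\varphi(d)|x_d|^2\Bigl(\sum_{q\le N/d}\frac{\Lambda(q)}{\varphi(q)}+\log d\Bigr)=\bigl(\log N+O(1)\bigr)\,\G
$$
in modulus.\fin

\subsection{The conjecture up to constant factors}

Put
$$
\mathcal B:=T\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]}\Bigl(\log\frac{T(m,n)^2}{2\pi mn}+2\gamma+\log4-1\Bigr).
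$$
The {\bf $\theta=1$ conjecture} asserts that $\int_T^{2T}|\zeta D(\half+it)|^2dt=\mathcal B+o(T)$ when $a_n\ll n^\eps$ and $N=T^\theta$ with $\theta<1$. Its authors\footnote{{\sc R. Balasubramanian, J. B. Conrey, D. R. Heath-Brown}, {\it Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial}, J. reine angew. Math. {\bf 357} (1985), 161--181.} proved it for $\theta<1/2$. With a smooth weight, it is now known\footnote{{\sc A. Pascadi}, {\it Sums of Kloosterman fractions and applications}, arXiv:2611.34917. The preceding exponents were $17/33$, in {\sc S. Bettin, V. Chandee, M. Radziwi\l\l}, arXiv:1411.7764, and $14/27$, in {\sc A. Dong, N. Robles, D. Zeindler}, arXiv:2601.00292. For the fourth moment, an asymptotic formula is known for $\theta<1/4$: {\sc S. Bettin, H. M. Bui, X. Li, M. Radziwi\l\l}, {\it A quadratic divisor problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. {\bf 22} (2020). None of these results uses RH, and in their ranges they are more precise than ours.} for $\theta<207/389$. In the full range, the Lindel\"of hypothesis gives only the upper bound $T^{1+\eps}\sum|a_n|^2/n$, as Bettin, Chandee and Radziwi\l\l\ point out.

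\begin{prop}[RH]\label{bchb}
Let $0<\theta<1$ and $k>0$. For $T$ large, $N\le T^\theta$ and all complex numbers $a_n$, we have
$$
\int_T^{2T}|\zeta(\half+it)|^{2k}|D(\half+it)|^2dt\ \asymp\ T(\log T)^{k^2}\G_k,
$$
with constants depending only on $\theta$ and $k$. In particular,
$$
\int_T^{2T}|\zeta D(\half+it)|^2dt\ \asymp\ T\log T\cdot\G\ \asymp\ \mathcal B.
$$
For integral $k$, the lower bounds do not require RH.
\end{prop}
\dem
Take $Z=\zeta^k$, $H=T$ and $\eta=1-\theta$ in Proposition \ref{order}, and use (\ref{QG}). Proposition \ref{gcd} shows that
$$
\bigl(1-\theta+o(1)\bigr)\,TL\,\G\le\mathcal B\le\bigl(1+\theta+o(1)\bigr)\,TL\,\G,
$$
which gives the second assertion.\fin

\noindent{\bf Remark}

The case $k=1$ fails for every $\theta>1$. Indeed, choose $[t_0,t_0+1]\subset[T,2T]$ on which the integral of $|\zeta(\half+it)|^2$ is at least $1$. Take $a_n=n^{1/2+it_0}$ for $N/2<n\le N$, and $a_n=0$ otherwise. Then $|D(\half+it)|\gg N$ on this interval, so the twisted moment is $\gg N^2$, whereas $\G\ll N\log^3N$.

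\section{The autocorrelation $A$ as a quadratic form}

For $u>0$, put
$$
\nabla_u(x):=(1+e^u)A(x)-A(e^ux)-e^uA(e^{-u}x).
$$
The last proposition of B\'aez-Duarte, Balazard, Landreau and Saias states that, for a reduced fraction $h/q>0$, the increment $A(h/q+t)-A(h/q)$ equals $|t|\log|t|/(2h)$, plus explicit terms of orders $t$ and $t^2$, plus $O(q^4|t|^3/h)$. It follows that, for fixed $m$ and $n$,
$$
\frac1n\nabla_u\Bigl(\frac nm\Bigr)\sim\frac{u\log(1/u)}{[m,n]}\qquad(u\to0).
$$
For $m,n\le N$, their remainder is small only when $N$ is at most about $u^{-1/2}$. At the level of quadratic forms, the order of magnitude persists almost up to $N=u^{-1}$.

Let $\Delta$ be the error term in the summation of $\sum_{n\mid\nu}a_n$:
$$
\Delta(x):=\sum_{\nu\le x}\ \sum_{n\mid\nu,\ n\le N}a_n-x\sum_{n\le N}\frac{a_n}n=-\sum_{n\le N}a_n\Bigl\{\frac xn\Bigr\}.
$$

\begin{prop}[RH]
Let $0<\eta<1$. For $0<u\le u_0(\eta)$, $N\le u^{\eta-1}$ and all complex numbers $a_n$, we have
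$$
\sum_{m,n\le N}\frac{a_m\overline{a_n}}n\,\nabla_u\Bigl(\frac nm\Bigr)=\int_0^\infty|\Delta(e^ux)-\Delta(x)|^2\frac{dx}{x^2}\ \asymp_\eta\ u\log\frac1u\sum_{m,n\le N}\frac{a_m\overline{a_n}}{[m,n]}.
$$
\end{prop}
\dem
The equality comes from expanding the square and using
$$
\int_0^\infty\{\lambda x\}\{\lambda'x\}\frac{dx}{x^2}=\lambda'A(\lambda/\lambda').
$$
For $0<\sigma<1$, we have $\int_0^\infty\Delta(x)x^{-s-1}dx=\zeta(s)D(s)/s$. By Plancherel's theorem, the integral in the statement equals
$$
\frac1{2\pi}\int_{\mathbb R}|\zeta D(s)|^2\,\Bigl|\frac{e^{us}-1}s\Bigr|^2dt,\qquad s=\half+it.
$$
The last factor is $\ll\min(u^2,t^{-2})$ for all $t$, and $\gg u^2$ for $1/u\le t\le2/u$.

Put $T_1:=u^{\eta/2-1}$, so that $N\le T_1^{1-\eta/2}$. Apply Proposition \ref{bchb} with $\theta=1-\eta/2$, to the $a_n$ and to their conjugates. For every $T\ge T_1$, the integral of $|\zeta D(s)|^2$ over each of the ranges $T\le\pm t\le2T$ is $\asymp T\log T\cdot\G$. The choice $T=1/u$ gives the lower bound. Summing over $T=2^jT_1$, we see that the range $|t|\ge T_1$ contributes $O(u\log(1/u)\,\G)$.

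Finally, RH implies $\zeta(\half+it)\ll(1+|t|)^{\eta/16}$. With (\ref{mv}), Proposition \ref{shift} and (\ref{QG}), this gives
$$
\int_{-T_1}^{T_1}|\zeta D(s)|^2dt\ll T_1^{1+\eta/8}\sum_{n\le N}\frac{|a_n|^2}n\ll T_1^{1+\eta/4}\,\G\le\frac\G u.
$$
Hence the range $|t|\le T_1$ contributes $O(u\,\G)$.\fin

\end{document}
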